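\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{Th}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defe}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}

\title{On the number of dimensions saved in embeddings\\ of finite metric spaces in $l_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that for large $n$ every metric space on $n$ points embeds isometrically in
$l_\infty^{n-c}$ with $c=\lfloor(\log_2 n)^{1/90}\rfloor$. This is best possible apart from the
exponent: the number of dimensions that can always be saved is $(\log n)^{\Theta(1)}$.
\end{abstract}

Given a metric space $(X,\rho)$ with $n$ points, write $m(X)$ for the least $d$ for which
$l_\infty^d$ contains an isometric copy of $X$. Following \cite{PSZ}, let $m(n)$ be the largest value
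of $m(X)$ among $n$-point spaces, and put $\alpha(X)=n-m(X)$ and $\alpha(n)=n-m(n)$. The Fr\'echet
embedding gives $\alpha(n)\ge1$, and Wolfe \cite{W} obtained $\alpha(n)\ge2$ for $n\ge4$. In the
opposite direction, Ball \cite{B} proved $\alpha(n)=O(n^{3/4})$. Petrov, Stolyarov and Zatitskiy
\cite{PSZ} noted that his method gives $O(n^{2/3}\log n)$, and proved that $\alpha(n)\to\infty$.
Their proof applies the Ramsey theorem to quadruples, so the lower bound it yields is an iterated
logarithm.

A much better upper bound comes from graph theory. R\"odl and Ruci\'nski \cite{RR} proved that for
some constant $C$ and all large $n$ there is an $n$-vertex graph whose edges cannot be covered by
$n-C\log n$ complete bipartite subgraphs. Give length 2 to its edges and length 1 to the other pairs.
The edges on which a given 1-Lipschitz function changes by 2 form a complete bipartite subgraph, and
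therefore $\alpha(n)\le C\log n$. For the graph problem this order is exact, by a theorem of Tuza
\cite{T}. We show that for arbitrary metrics it is exact up to a power.

\begin{Th}\label{main}
For every sufficiently large integer $c$, each metric space on $n\ge 2^{c^{90}}$ points embeds
isometrically in $l_\infty^{n-c}$. Consequently, for large $n$,
$$
\lfloor(\log_2 n)^{1/90}\rfloor\le\alpha(n)\le C\log n .
$$
\end{Th}

As in \cite{PSZ}, we use the inequality $\alpha(X)\ge\alpha(Y)$ for $Y\subset X$ and look for a
suitable $Y$. However, we do not ask all quadruples of $Y$ to behave alike. We choose the points in
polynomially many blocks of polynomial size, and arrive at one of three configurations. Two of them
save $c$ dimensions at once (Lemmas \ref{pairs} and \ref{low}). The third saves only one dimension,
but it also takes care of all distances to the points chosen after it (Lemma \ref{absorb}), so that
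$c$ such savings add up. The selection uses the method of Erd\H os and Rado \cite{ER} and dependent
random choice \cite{FS}.

By \cite[Lemma 1]{PSZ}, it is enough to treat \textsl{generic} spaces, those whose distances are
linearly independent over $\mathbb Q$. From now on $X$ is generic and $c$ is a large integer. An
\textsl{edge} is a pair of distinct points. The following version of the covering problem from
\cite{PSZ} is convenient.

\begin{defe}
A \textsl{patch} with \textsl{sides} $A$ and $B$, where $A,B\subset X$ are disjoint, is a real
function $f$ on $A\cup B$ such that $f(a)+f(b)\le\rho(a,b)$ for all $a\in A$, $b\in B$. It
\textsl{covers} the edges $ab$ for which equality holds.
\end{defe}

\begin{lem}\label{cover}
If all edges of some $Y\subset X$ are covered by $|Y|-c$ patches, then $\alpha(X)\ge c$.
\end{lem}

\begin{proof}
For each patch take the 1-Lipschitz function $F(x)=\min_{b\in B}(\rho(x,b)-f(b))$. If $ab$ is
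covered, then $F(a)=f(a)$ and $F(b)\le-f(b)$, so $F(a)-F(b)=\rho(a,b)$. These functions, together
with $\rho(z,\cdot)$ for $z\notin Y$, are the coordinates of an isometric embedding.
\end{proof}

Two points $z\ne v$ define a linear order on the remaining ones:
$$
x\succ_{z,v}u\quad\text{if}\quad\rho(z,x)-\rho(v,x)>\rho(z,u)-\rho(v,u).
$$
The order $\succ_{v,z}$ is its reverse. Say that disjoint edges $zx$ and $uv$ \textsl{clash} if
$\rho(z,x)+\rho(u,v)$ is the largest of the three sums obtained by splitting these four points into
pairs. Equivalently, $x\succ_{z,v}u$ and $x\succ_{z,u}v$.

All our patches come from the next lemma. The sets and points named in each of its parts are assumed
to be disjoint.

\begin{lem}\label{patches}
\textup{(a)} Suppose that $D\ne\emptyset$ and $x\succ_{z,v}u$ for all $x\in D$, $v\in V$, $u\in U$.
Given a patch with sides $V$ and $D$, there is a patch which covers all the edges it covers, all
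edges from $z$ to $U$, and some edge from $z$ to $D$. In particular, for $D=\{x\}$, one patch covers
the \textsl{double star} formed by $zx$, the edges from $z$ to $U$, and the edges from $x$ to $V$.

\textup{(b)} If $\rho(z,u)+\rho(x,v)\le\rho(z,v)+\rho(x,u)$ for all $u\in U$, $v\in V$, then one
patch covers the edges from $z$ to $U$ and the edges from $x$ to $V$.

\textup{(c)} Let $d_a$, $a\in A$, be nonnegative integers with sum $|B|$. Then $B$ can be split into
sets $B_a$ with $|B_a|=d_a$ so that one patch covers all edges $ab$, $a\in A$, $b\in B_a$.
\end{lem}

\begin{proof}
(a) Add a constant to the given patch $f$ on $D$ and subtract it on $V$, so that
$\max_{x\in D}(f(x)-\rho(z,x))=0$. Let $x$ attain the maximum. Put $f(z)=0$ and $f(u)=\rho(z,u)$,
and take the sides $V\cup\{z\}$ and $D\cup U$. The only inequality left to check is
$f(v)+f(u)\le\rho(v,x)-\rho(z,x)+\rho(z,u)\le\rho(v,u)$.

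(b) There is a number $t$ with $\rho(x,v)-\rho(z,v)\le t\le\rho(x,u)-\rho(z,u)$ for all $u,v$. Take
the sides $\{z,x\}$ and $U\cup V$, and put $f(z)=0$, $f(x)=t$, $f(u)=\rho(z,u)$,
$f(v)=\rho(x,v)-t$.

(c) Take an integral optimal solution of the transportation problem with cost $\rho$, supplies $d_a$
and unit demands. By complementary slackness, an optimal dual solution is the required patch.
\end{proof}

Here is the first way to save dimensions.

\begin{lem}\label{pairs}
Let $p_1q_1,\dots,p_sq_s$ be disjoint edges, each of which clashes with every edge formed by the
other $2s-2$ points. Then $s$ patches cover all edges on these $2s$ points.
\end{lem}

\begin{proof}
For each $t$ take the double star with centers $p_t$, $q_t$, in which $p_t$ is joined to the points
$p_j$, $j>t$, and $q_j$, $j<t$, while $q_t$ is joined to the remaining ones.
\end{proof}

For $s=2$ this is Wolfe's result: the edges on any four points are covered by two patches.

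The second way needs one more

\begin{defe}
Let $\psi$ be a real function on a subset of $X$. An edge $uv$ of this subset is
$\psi$-\textsl{low} if $\rho(u,v)<\psi(u)+\psi(v)$, and $\psi$-\textsl{high} otherwise. The
$\psi$-\textsl{density} of a set $S$ is the number of ordered pairs in $S$ that form $\psi$-low
edges, divided by $|S|^2$.
\end{defe}

\begin{lem}\label{low}
Let $0<\eta\le1/(10c)$. Suppose that a nonempty set $U$ has $\psi$-density at most $1/20$, and that
every $S\subset U$ with $|S|\ge\eta^{30c^3}|U|$ has $\psi$-density at least $\eta$. Then
$\alpha(X)\ge c$.
\end{lem}

\begin{proof}
Put $w(u,v)=\rho(u,v)-\psi(u)-\psi(v)$ and $N=|U|$. A single point has density 0, so
$N>\eta^{-30c^3}$. In a set $S$ of density at least $\eta$, at least $\eta^2|S|$ points have at least
$\eta^2|S|$ low neighbours each. Passing repeatedly to such neighbourhoods, we see that any
$S\subset U$ with $|S|\ge\eta^{20c^3}N$ contains at least $\eta^{2c^2}|S|^c$ sequences of $c$
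pairwise low points.

Call a triple $(z,y,x)$ of distinct points \textsl{good} if its three edges are high and $w(z,y)$ is
the largest of the three values of $w$. At least $3N^3/4$ ordered triples consist of distinct points
and have only high edges, so at least $N^3/4$ are good. Hence at least $N^2/8$ pairs $(z,x)$ admit at
least $N/8$ choices of $y$. By averaging, there is a set $Y$ of $c$ pairwise low points such that for
at least $\eta^{2c^2}8^{-c-1}N^2\ge2\beta N^2$ pairs $(z,x)$ all triples $(z,y,x)$, $y\in Y$, are
good; here $\beta=\eta^{4c^2}$. Thus for at least $\beta N$ points $x$, the set $S_x$ of
corresponding points $z$ has size at least $\beta N$.

Fix such an $x$. We count the sequences $z_1,\dots,z_{2c}$ of pairwise low points of $S_x$ for which
$Y$ can be numbered $y_1,\dots,y_c$ so that
\begin{equation}\label{corner}
y_t\succ_{z_t,z_i}u\qquad\text{for } t\le c,\quad i>t,\quad u\in\{x,y_{t+1},\dots,y_c\}.
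\end{equation}
At step $t\le c$ we have a set $S$ of candidates, initially $S_x$, and the set $Y'$ of points of $Y$
not yet numbered. For each low edge $zz'$ in $S$, the top element of $Y'\cup\{x\}$ lies in $Y'$ for
at least one of the opposite orders $\succ_{z,z'}$ and $\succ_{z',z}$. So some $y_t\in Y'$ is the top
element for at least $\eta|S|^2/(2c)$ ordered low pairs $(z,z')$. Therefore at least $\eta^2|S|$
points $z$ have at least $\eta^2|S|$ such partners $z'$. Take any of these points as $z_t$, and its
partners as the new candidates. In the last $c$ steps just pass to low neighbourhoods. The sets of
candidates stay large enough for the hypothesis to apply, and we get at least
$\eta^{6c^2}(\beta N)^{2c}$ sequences.

Averaging again, we find one sequence and one numbering of $Y$ that serve at least
$\beta^{2c+1}\eta^{6c^2}N/c!\ge\eta^{20c^3}N$ points $x$. Choose pairwise low points $x_1,\dots,x_c$
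among them, and put $M=\{x_1,\dots,x_c\}$, $Z=\{z_1,\dots,z_{2c}\}$. For each $t\le c$ take three
patches, which cover
\begin{itemize}
\item the double star with centers $z_t$, $y_t$, in which $z_t$ is joined to
$M\cup\{y_{t+1},\dots,y_c\}$ and $y_t$ is joined to $z_{t+1},\dots,z_{2c}$;
\item the edges from $z_{c+t}$ to $Z\cup M$ and the edges from $y_t$ to $Y$;
\item the edges from $z_t$ to $Z$ and the edges from $x_t$ to $Y\cup M$.
\end{itemize}
The first exists by \eqref{corner}. The other two exist by Lemma \ref{patches}(b), whose condition
does not change when $\rho$ is replaced by $w$. Indeed, $w$ is negative inside each of $Z,Y,M$ and
nonnegative between them, and $w(z,y)\ge\max(w(z,x),w(y,x))$ for all $z\in Z$, $y\in Y$, $x\in M$.
These $3c$ patches cover all edges on the $4c$ points of $Z\cup Y\cup M$.
\end{proof}

When Lemma \ref{low} does not apply, we can find two large sets with almost only high edges inside
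and many short edges between them. By the density of $E\subset P\times Q$ we mean $|E|/(|P||Q|)$.

\begin{lem}\label{split}
Suppose that $\alpha(X)<c$ and $0<\eta\le1/(10c)$. Let $V$ be a set of at least $10^5$ points with
$\phi$-density at most $10^{-4}$. Then there are a function $\phi'\ge\phi$ on $V$, sets
$P,Q\subset V$ of size at least $\eta^{31c^3}|V|$ and of $\phi'$-density less than $\eta$, and a set
$E\subset P\times Q$ of density at least $1/2000$, such that each $(p,q)\in E$ satisfies $p\ne q$ and
$$
\phi(p)+\phi(q)\le\rho(p,q)\le\phi'(p)+\phi'(q).
$$
\end{lem}

\begin{proof}
Put $N=|V|$, $\eps=10^{-3}$ and $\chi(t)=\max(\eps t,(\eps-1)t)$. The sum of
$\chi(\rho(u,v)-\psi(u)-\psi(v))$ over all edges of $V$ is a nonnegative piecewise linear function of
$\psi$, so it attains its minimum at some $\psi$. Varying the single value $\psi(u)$, we see that
each $u$ lies on at most $\eps N$ edges that are $\psi$-low, and on at least $\eps(N-1)$ edges with
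$\rho(u,v)\le\psi(u)+\psi(v)$. Equality holds here for at most $N$ edges in total, since otherwise
the distances would satisfy a rational linear relation.

Let $\phi'=\max(\phi,\psi)$, and divide $V$ into two classes according to whether $\psi\ge\phi$. From
each class remove, as long as possible, subsets of size at least $\eta^{31c^3}N$ and of
$\phi'$-density less than $\eta$. The remainder of each class has fewer than $N/20$ points. Otherwise
its $\phi'$-density would be at most $\max(20\eps,\,400\cdot10^{-4})<1/20$, and Lemma \ref{low} would
apply to it.

There are at least $\eps N(N-1)$ ordered pairs with $\rho(u,v)\le\psi(u)+\psi(v)$. At most
$\eps N^2/5+2N$ of them meet the remainders, and at most $\eps N^2/10$ are $\phi$-low. At least
$\eps N^2/2$ pairs are left. They have density at least $\eps/2$ in $P\times Q$ for some removed sets
$P$ and $Q$, which may coincide.
\end{proof}

The next lemma compares one such set with a point chosen earlier.

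\begin{lem}\label{test}
Let $|X|\le2^{L^2}$ and $\kappa\ge2$, where $L$ and $\kappa$ are positive integers. Let
$E\subset P\times Q$ consist of pairs of distinct points and have density at least $d$, where
$(d/4)^{L+1}|P|\ge1$. Let $\phi$ be a function on $P$, and let $x\notin P\cup Q$. Then one of the
following holds.

\textup{(i)} There are a set $B\subset P$ of $\kappa$ pairwise $\phi$-high points, a tournament on
$B$, and a set $Q'\subset Q$ with $|Q'|\ge2^{-\kappa L}|Q|$, such that $B\times Q'\subset E$ and
$x\succ_{z,v}z'$ for every arc $z\to z'$ and every $v\in Q'$.

\textup{(ii)} There are a set $P'\subset P$ with $|P'|\ge(d/4)^{L+1}|P|$, a set $E'\subset E$ of
density at least $d/4$ in $P'\times Q$, and a graph $G$ on $P'$ without $\kappa$-cliques, with the
following property. If $zz'$ is $\phi$-high and is not in $G$, and $(z,v),(z',v)\in E'$, then
$z'\succ_{z,v}x$ and $z\succ_{z',v}x$.
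\end{lem}

\begin{proof}
Keep only the points $z\in P$ having at least $d|Q|/2$ neighbours in $E$; there are at least $d|P|/2$
of them. Let $\lambda(z)$ be a median of $\rho(v,z)-\rho(v,x)$ over the neighbours $v$ of $z$. Let
$N^+(z)$ and $N^-(z)$ be the sets of neighbours for which this quantity is at least $\lambda(z)$ and
at most $\lambda(z)$, respectively. Both have at least $d|Q|/4$ elements.

Choose $L$ independent uniformly random points of $Q$, and consider those $z$ for which $N^+(z)$
contains all of them. Their expected number is at least $2(d/4)^{L+1}|P|$. The expected number of
$\kappa$-sets of such points whose sets $N^+$ have fewer than $2^{-\kappa L}|Q|$ common elements is
at most $|X|^\kappa2^{-\kappa L^2}\le1$. For a suitable outcome, deleting one point from each of
these $\kappa$-sets leaves a set $P'$ of the size required in (ii).

Write $z\to z'$ if $\rho(z,z')-\rho(z,x)\le\lambda(z')$. If $z\to z'$ and $v\in N^+(z')$, $v\ne z$,
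then $x\succ_{z,v}z'$. If $z\not\to z'$ and $v\in N^-(z')$, $v\ne z$, then $z'\succ_{z,v}x$. Let $G$
consist of the $\phi$-high edges of $P'$ that carry an arc in at least one direction. If $G$ has a
$\kappa$-clique $B$, we get (i) with $Q'=\bigcap_{z\in B}N^+(z)$. Otherwise we get (ii) with
$E'=\{(z,v):z\in P',\ v\in N^-(z)\}$.
\end{proof}

We turn to the third way of saving dimensions. It takes place in a structure of the following kind.

\begin{defe}
A \textsl{regular sequence} consists of disjoint sets $B_1,B_2,\ldots\subset X$, called
\textsl{blocks}, and of a linear order $\succ_z$ on $(B_1\cup\dots\cup B_t)\setminus\{z\}$ for each
$t$ and each $z\in B_t$, such that

\textup{(R1)} every edge inside $B_t$ clashes with every edge whose ends lie in later blocks;

\textup{(R2)} $\succ_z$ is the restriction of $\succ_{z,v}$ for every $v$ in a later block;

\textup{(R3)} the orders $\succ_z$, $z\in B_t$, agree on $B_1\cup\dots\cup B_{t-1}$. Their common
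restriction is called the \textsl{order of} $B_t$.
\end{defe}

Some blocks will carry a tournament. A point of such a block $B$ is \textsl{active} if it has an
outgoing arc; at most one point is not. A point $x$ of an earlier block \textsl{dominates} $B$ if
$x\succ_z z'$ for every arc $z\to z'$ of $B$. Any point above $x$ in the order of $B$ then dominates
$B$ too. We will often use the following fact.
\begin{equation}\label{strong}
\parbox{0.85\textwidth}{If $x$ dominates $B$ and $z\in B$ is active, then $xz$ clashes with every
edge $uv$ whose ends lie in blocks later than $B$.}
\end{equation}
Indeed, for an arc $z\to z'$ we have $x\succ_{z,v}z'\succ_{z,v}u$ by (R2) and (R1), and the same
holds with $u$ and $v$ interchanged.

\begin{defe}
A \textsl{frame} of a block $J$ is a set $F$ of eight points from earlier blocks, containing disjoint
pairs $\{u_1,h_1\},\dots,\{u_p,h_p\}$, $p\le4$, with two properties. First, every $h_i$ dominates $J$
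and lies above every $u_j$ in the order of $J$. Second, however the regular sequence is continued
after $J$, the following holds. Let $W$ be a set of points from $J$ and later blocks, and let each
$v\in W$ choose one point in every pair. Then six patches cover all edges inside $F$ and all edges
from each $v\in W$ to the points of $F$ which it has not chosen.
\end{defe}

\begin{lem}\label{frame}
There is an absolute constant $T$ with the following property. If four points dominate each of $T$
blocks, then one of these blocks has a frame contained in the union of the four points and the other
$T-1$ blocks.
\end{lem}

\begin{proof}
Choose an active point $s_j$ in each of the blocks $J_j$, numbered in their order of appearance, and
write $\succ_j$ for the order of $J_j$. By the Ramsey theorem we may pass to nine blocks
$J_1,\dots,J_9$ which all order the four given points in the same way,
$x_1\succ x_2\succ x_3\succ x_4$, and for which each of the statements
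$$
s_i\succ_j x_4\quad(i<j),\qquad\qquad s_i\succ_j s_{i'}\quad(i<i'<j)
$$
is either always true or always false.

Suppose that the first statement is false. We use only $J_1,\dots,J_5$, and claim that the points
$x_i,s_i$, $i\le4$, form a frame of $J_5$ with $h_i=x_i$ and $u_i=s_i$. The first property is clear.
Two patches cover the edges on $x_1,\dots,x_4$. For each $i\le 4$ add the double star with centers
$s_i$, $x_i$, in which $s_i$ is joined to the points $x_j$, $j>i$, and $s_j$, $j<i$, while $x_i$ is
joined to the points $s_j$, $i<j\le4$, and each $v\in W$ is joined to the center it has not chosen.
The condition of Lemma \ref{patches}(a) holds by (R2) for the leaves of $s_i$ from earlier blocks,
and by \eqref{strong} for the others. These six patches cover what is required.

Now let the first statement be true, so that $s_i$ dominates $J_j$ for $i<j$. If the second one is
true as well, then the points $s_1,\dots,s_4$ and the blocks $J_5,\dots,J_9$ are in the situation
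just treated.

So let the second statement be false. We claim that $F=\{s_1,\dots,s_8\}$ is a frame of $J_9$ with
$u_1=s_1$, $h_1=s_7$, $u_2=s_4$, $h_2=s_8$. The first property is again clear. For $a=1$ and $a=4$
take the following two double stars, which are borrowed from Case 132 of \cite{PSZ}.
\begin{itemize}
\item The centers are $s_{a+1}$ and $s_a$. The only leaf of $s_a$ is $s_{a+3}$, and all other points
of $F\cup W$ are leaves of $s_{a+1}$. The condition for a leaf $u$ of $s_{a+1}$ is
$s_a\succ_{s_{a+1},s_{a+3}}u$. It holds by the choice of the case if $u$ precedes $s_a$, and by
\eqref{strong} otherwise.
\item The centers are $s_{a+2}$ and $s_{a+3}$. The only leaf of $s_{a+3}$ is $s_{a+1}$, and all other
points of $F\cup W$ are leaves of $s_{a+2}$. The condition for a leaf $u$ of $s_{a+2}$ is
$$
\rho(s_{a+2},s_{a+3})+\rho(s_{a+1},u)>\rho(s_{a+1},s_{a+3})+\rho(s_{a+2},u).
$$
If $u$ precedes $s_{a+1}$, it holds because $us_{a+1}$ clashes with $s_{a+2}s_{a+3}$ by
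\eqref{strong}. Otherwise it says that $s_{a+2}\succ_{s_{a+3},u}s_{a+1}$, which is true by the choice
of the case.
\end{itemize}
These four patches cover $s_1s_4$, $s_4s_7$ and all edges of $F\cup W$ that meet
$\{s_2,s_3,s_5,s_6\}$. Add the double star with centers $s_7$, $s_1$ in which $s_8$ is a leaf of
$s_7$, and the double star with centers $s_8$, $s_4$ in which $s_1$ is a leaf of $s_8$. In both, join
each $v\in W$ to the center it has not chosen. Their conditions follow from \eqref{strong} and
$s_4\succ_8s_1$.
\end{proof}

Put $k=3c^2$.

\begin{lem}\label{absorb}
Suppose that a block $J$ has a frame $F$, and that $k+1$ points of $J$ dominate a block $R$ of $k+1$
points. Then there is a set $Y\subset F\cup J\cup R$ of $2k+8$ points with the following property.
For any set $W$ of at most $3ck$ points from blocks later than $R$, all edges inside $Y$ and all
edges between $Y$ and $W$ can be covered by $|Y|-1$ patches.
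\end{lem}

\begin{proof}
Keep $k$ active points of $R$, and $k$ active points of $J$ that dominate $R$. Denote these smaller
sets by $R$ and $J$ again; \eqref{strong} remains available for all their points. Put
$Y=F\cup J\cup R$. Let $l_1,\dots,l_p$ be the $p$ lowest points of $J$ in the order of $R$, and let
$D$ be the rest of $J$, so that $|D|\ge3c(c-1)$.

By Lemma \ref{patches}(c), split $W$ into sets $W_r$, $r\in R$, of size at most $3c$, so that one
patch $f_0$ covers all edges $rv$, $v\in W_r$. For each $r$, apply Lemma \ref{patches}(c) again, to
$W_r$ and any $(c-1)|W_r|$ points of $D$. We get sets $D_v\subset D$, $v\in W_r$, of size $c-1$, and
a patch $f_r$ covering the edges from each $v\in W_r$ to $D_v$. Colour $D$ with $1,\dots,p$ so that
every $D_v$, $v\in W$, contains all colours. A random colouring does this with positive probability,
because $4\cdot3ck\,(3/4)^{c-1}<1$. Give $l_i$ the colour $i$. For $v\in W$ let $g_i(v)$ be a point
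of colour $i$ in $D_v$, and for $v\in R$ let $g_i(v)=l_i$.

Take the six patches of the frame, letting the points of $J$ choose $u_1,\dots,u_p$ and the points of
$R\cup W$ choose $h_1,\dots,h_p$.

For each $z\in J$, of colour $i$ say, take a double star with centers $z$ and $h_i$. The leaves of
$h_i$ are the points $v\in R\cup W$ with $g_i(v)=z$. The leaves of $z$ are the other points of
$R\cup W$, the points $u_1,\dots,u_p$, and the out-neighbours of $z$ in $J$. The condition of Lemma
\ref{patches}(a) holds for these three kinds of leaves by \eqref{strong}, by the order of $J$, and
because $h_i$ dominates $J$, respectively. So far we have covered all edges inside $F\cup J$, and all
edges from each $v\in R\cup W$ to $F\cup J$ except the edges $vg_i(v)$.

For each $r\in R$, use Lemma \ref{patches}(a) to add to $f_r$ the edges from $r$ to $W\setminus W_r$,
to $l_1,\dots,l_p$, and to the out-neighbours of $r$ in $R$. The condition holds by \eqref{strong},
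by the choice of $l_1,\dots,l_p$, and because the points of $D$ dominate $R$, respectively. (If $W_r$
is empty, the patch is just a star.) These $k$ patches cover the edges $vg_i(v)$, the edges inside
$R$, and those edges between $R$ and $W$ that $f_0$ does not cover. Together with $f_0$ we have used
$6+k+k+1=|Y|-1$ patches.
\end{proof}

We can now prove Theorem \ref{main}. Put $L=c^{45}$. Passing to a subspace, we may assume that
$n=2^{L^2}$. Suppose that $\alpha(X)<c$. Set
$$
K_1=\kappa_1=k+1,\quad b_1=2cK_1+\kappa_1,\qquad K_0=4,\quad\kappa_0=b_1,\quad b_0=2cK_0+\kappa_0,
$$
and $\theta=2^{-Lc^{21}}$, $\eta=\theta^4$. Note that $b_0=O(c^3)$.

We build a regular sequence, one block in each round. Before a round we have a \textsl{pool} $V$, from
which all further blocks will be taken, and a function $\phi$ for which $V$ has density at most
$10^{-4}$. We also keep two families $\F_0$, $\F_1$ of blocks already chosen; the blocks in $\F_i$
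have $b_i$ points. At the start $V=X$, $\phi=0$, and both families are empty. A round has four steps.

\textit{Step 1.} Apply Lemma \ref{split} to get $\phi',P,Q,E$. Keep only a largest part of $E$ on
which the order $\succ_{p,q}$, restricted to the union of the earlier blocks, is the same. Call it
the order of $P$, and call its reverse the order of $Q$.

\textit{Step 2.} First for $i=1$ and then for $i=0$, provided that $\F_i$ is nonempty, test $P$ and
then $Q$ as follows. In the order of the set being tested, mark the $K_i$-th highest point of each
block of $\F_i$. The highest marked point $x$ is the \textsl{threshold} of the test. Apply Lemma
\ref{test} with $x$, $\kappa_i$ and $\phi'$, interchanging the roles of $P$ and $Q$ when $Q$ is
tested. In case (ii), replace the tested set and $E$ by their subsets given there, record the graph
$G$, and go on to the next test. In case (i), stop testing. Then $B$ with its tournament is the new
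block, and $Q'$ is the provisional pool.

\textit{Step 3.} If case (i) never occurred, let $d$ be the current density of $E$. Choose as the new
block $B$ a set of $b_0$ pairwise $\phi'$-high points of $P$ having at least $d^{b_0}|Q|/2$ common
neighbours in $E$. These neighbours form the provisional pool.

\textit{Step 4.} Classify the points $v$ of the provisional pool by the following data, for all
$z\in B$: the restriction of $\succ_{z,v}$ to the points of all blocks chosen so far, and the list of
recorded graphs that contain the edge $zv$. A largest class is the new pool. It determines the orders
$\succ_z$, $z\in B$. Replace $\phi$ by $\phi'$.

What we do with the new block depends on its origin.
\begin{itemize}
\item A block from Step 3 is added to $\F_0$.
\item A block from a test with $i=0$ is dominated by four points of a block of $\F_0$. It is added to
$\F_1$ if it has a frame consisting of points chosen since the families were last emptied (or since
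the start). Otherwise we call it \textsl{idle}.
\item A block from a test with $i=1$ is dominated by $k+1$ points of a block of $\F_1$. We record the
set $Y$ given by Lemma \ref{absorb}, and empty both families.
\end{itemize}
The process stops when $|\F_i|=c\kappa_i$ for some $i$, or when $c$ sets $Y$ have been recorded.

The sequence is regular. Indeed, (R2) and (R3) are ensured by Steps 4 and 1. To check (R1), let
$\phi_t$ be the function $\phi'$ of round $t$; these functions increase with $t$. An edge inside
$B_t$ is $\phi_t$-high. An edge from $B_t$ to its pool belongs to the set $E$ of that round, so it is
$\phi_{t-1}$-high. Hence all edges with both ends in blocks later than $B_t$ are $\phi_t$-high. If
$uu'$ lies in $B_t$ and $vv'$ is such an edge, then
$$
\rho(u,u')+\rho(v,v')\ge\phi_t(u)+\phi_t(u')+\phi_t(v)+\phi_t(v')\ge\rho(u,v)+\rho(u',v'),
$$
and the same holds with $v$ and $v'$ interchanged.

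Let us check that the process can be carried out. By Lemma \ref{frame}, fewer than $T$ idle blocks
are dominated by the same four points of a block of $\F_0$. So at most $Tc\kappa_0b_0^4=O(c^{16})$
idle blocks appear before the families are emptied. Altogether there are $O(c^{17})$ rounds, and
$O(c^{20})$ points are chosen. Thus the density of $E$ is always at least $2^{-O(c^{20}\log c)}$. Each
test shrinks $P$ or $Q$ by a factor of at most $2^{O(Lc^{20}\log c)}$, and Steps 3 and 4 lose a
factor of at most $2^{O(c^{23}\log c)}$. Consequently, the current sets $P$, $Q$ and the new pool
each contain at least a fraction $\theta$ of one of the two sets given by Lemma \ref{split}. Their
$\phi'$-densities are therefore at most $\eta/\theta^2=\theta^2<10^{-4}$. In one round the pool
shrinks by a factor of at most $\eta^{-31c^3}\theta^{-1}=2^{O(Lc^{24})}$, and in all rounds by at
most $2^{O(Lc^{41})}<\sqrt n$. So all these sets have at least $\sqrt n$ points, and the size
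assumptions of Lemmas \ref{split} and \ref{test} hold. Finally, in Step 3, $b_0$ independent random
points of $P$ have on average at least $d^{b_0}|Q|$ common neighbours, by convexity. The probability
that two of them coincide or form a low edge is at most $b_0^2(\theta^2+n^{-1/2})<d^{b_0}/2$. Hence
the required block exists.

It remains to examine the two ways in which the process may stop.

\textbf{Case 1: $c$ sets $Y_1,\dots,Y_c$ have been recorded.}

The sets $Y_{j+1},\dots,Y_c$ lie in blocks later than those of $Y_j$, and together they have at most
$c(2k+8)\le3ck$ points. Apply Lemma \ref{absorb} to each $Y_j$, with $W=Y_{j+1}\cup\dots\cup Y_c$. We
cover all edges of $Y_1\cup\dots\cup Y_c$ by $\sum_j|Y_j|-c$ patches, so $\alpha(X)\ge c$.

\textbf{Case 2: $|\F_i|=c\kappa_i$ for some $i$.}

In the round that produced a block $B\in\F_i$, both tests for $\F_i$ gave the outcome (ii). Let $G_B$
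be the graph recorded on the side from which $B$ was taken, and $G'_B$ the graph on the side from
which its pool was taken. For the first block of $\F_i$ there were no such tests, and we let both
graphs be empty. Fix a point $o$ of the final pool.

Say that $B$ \textsl{spoils} a later block $B'\in\F_i$ if $zo$ is an edge of $G'_B$ for some
$z\in B'$. By Step 4, such a point $z$ is adjacent in $G'_B$ to all points of the blocks after $B'$.
Since $G'_B$ has no $\kappa_i$-cliques, $B$ spoils fewer than $\kappa_i$ blocks. Going through $\F_i$
in order and discarding the blocks spoiled by those already kept, we select $c$ blocks, none of which
spoils another.

From each selected block delete the points that lie above the threshold, in the corresponding order,
in either test for $\F_i$ in the round of a later selected block. Each test deletes fewer than $K_i$
points of a block, so at least $b_i-2cK_i=\kappa_i$ points remain. Among the remaining points of each
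selected block $B$ choose an edge $p_Bq_B$ that is not in $G_B$. We claim that these $c$ edges
satisfy the assumption of Lemma \ref{pairs}.

Let $u$ be an undeleted point of a selected block that precedes a selected block $B$. Then $u$ is not
above either threshold in the round of $B$. So Lemma \ref{test}(ii), applied to the two sides, gives
the following.
\begin{itemize}
\item[(a)] The edge $p_Bq_B$ clashes with $uv$ for every $v$ in the pool left after $B$.
\item[(b)] If $v\in B$ and $z$ lies in a later selected block, then $zo$ clashes with $uv$.
\end{itemize}
In (b) we used that $zo$ is high for the function of that round and is not in $G'_B$.

Now let $pq$ be one of the chosen edges, and let $u,v$ be two points of the others. If $u$ and $v$
are both later than $pq$, or both lie in the same earlier block, then $pq$ clashes with $uv$ by (R1).
If one is earlier and the other is later, it does so by (a). Finally, let $u$ and $v$ lie in two
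different earlier blocks, with $u$ in the first of them. Then (b) for the block of $v$, and (a) for
the block of $pq$, give
\begin{align*}
\rho(p,o)+\rho(u,v)&>\rho(p,v)+\rho(u,o),\\
\rho(p,q)+\rho(u,o)&>\rho(p,o)+\rho(q,u).
\end{align*}
Adding these, we get $\rho(p,q)+\rho(u,v)>\rho(p,v)+\rho(q,u)$. The same holds with $p$ and $q$
interchanged, so $pq$ clashes with $uv$. By Lemmas \ref{pairs} and \ref{cover}, $\alpha(X)\ge c$.

Both cases contradict our assumption, and Theorem \ref{main} follows.

\begin{rem}
The exponent $1/90$ has not been optimized, and we do not know the true one. In particular, it
remains open whether $\alpha(n)=\Theta(\log n)$, which is the order of the gap for covers of graphs
by complete bipartite subgraphs.
\end{rem}

\begin{thebibliography}{9}

\bibitem{B} K.~Ball, Isometric embedding in $l_p$-spaces, \textit{European J. Combin.} 11 (1990),
305--311.

\bibitem{ER} P.~Erd\H os, R.~Rado, Combinatorial theorems on classifications of subsets of a given
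set, \textit{Proc. London Math. Soc.} (3) 2 (1952), 417--439.

\bibitem{FS} J.~Fox, B.~Sudakov, Dependent random choice, \textit{Random Structures Algorithms} 38
(2011), 68--99.

\bibitem{PSZ} F.~V.~Petrov, D.~M.~Stolyarov, P.~B.~Zatitskiy, On embeddings of finite metric spaces
in $l_\infty^n$, arXiv:0903.4355 (2009).

\bibitem{RR} V.~R\"odl, A.~Ruci\'nski, Bipartite coverings of graphs, \textit{Combin. Probab.
Comput.} 6 (1997), 349--352.

\bibitem{T} Zs.~Tuza, Covering of graphs by complete bipartite subgraphs; complexity of 0--1
matrices, \textit{Combinatorica} 4 (1984), 111--116.

\bibitem{W} D.~Wolfe, Imbedding a finite metric space in an $N$-dimensional Minkowski space,
\textit{Indag. Math.} 29 (1967), 136--140.

\end{thebibliography}

\end{document}
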